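\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\F}{\mathbb F}
\newcommand{\ord}{\operatorname{ord}}
\numberwithin{equation}{section}
\title[A short proof of the uniform sumset estimate]
{A short proof of the uniform sumset estimate\\for multiplicative subgroups of finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11B30; Secondary 11T30, 11P70}
\keywords{finite field, multiplicative subgroup, sumset, polynomial method}

\begin{document}
\begin{abstract}
Let $A\le\F_q^\times$ be a multiplicative subgroup lying in no proper subfield of $\F_q$.
Cochrane, Cochrane, and Spencer recently showed that
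\[
 |A+A|\ge\tfrac18|A|^{3/2}
\]
for $|A|<(\frac83q)^{2/3}$.
We give a short, self-contained proof that needs no irreducible factors, resultants, or Hasse derivatives.
The idea is that a small sumset produces a nonconstant rational function of degree less than $|A|^{3/2}$ having every element of $\F_q$ as a period.
A variant of the argument gives $|A+gA|>\min\{|A|^{3/2}/\sqrt{18},\,q/3\}$ for every $g\ne0$.
\end{abstract}
\maketitle

\section{Introduction}

A multiplicative subgroup $A$ of a finite field does not grow under multiplication.
The sum-product principle therefore predicts that it grows under addition, until its sumset is comparable in size to the field it generates.
Throughout, $p$ is prime and
\[
 q=p^f,\qquad A\le\F_q^\times,\qquad t=|A|.
\]
Growth with exponent $3/2$ has long been known in prime fields.
The following extension to all finite fields is due to Cochrane, Cochrane, and Spencer \cite[Theorem 1.1]{CCS}, and our purpose is to give it a simpler proof.

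\begin{theorem}\label{thm:main}
Let $A\le\F_q^\times$ have order $t$.
If $\F_p(A)=\F_q$ and $t<(\frac83q)^{2/3}$, then
\[
 |A+A|\ge\tfrac18\,t^{3/2}.
\]
\end{theorem}

For $t\le q^{2/3}$ the proof uses a dimension count, first derivatives, the Cauchy--Schwarz inequality, and the bound on the number of roots of a polynomial in one variable.
The remaining values of $t$ are covered by the classical estimate
\begin{equation}\label{eq:dense}
 |A+A|\ge\frac{q\,t^3}{t^3+q^2},
\end{equation}
whose proof is recalled in Section~\ref{sec:dense}.

A different choice of auxiliary polynomial improves the constant and makes \eqref{eq:dense} unnecessary.
It gives the next result, which contains Theorem~\ref{thm:main} and is proved in Section~\ref{sec:cosets}.

\begin{theorem}\label{thm:cosets}
Let $A\le\F_q^\times$ have order $t$, with $\F_p(A)=\F_q$.
For every $g\in\F_q^\times$,
\[
 |A+gA|>\min\Bigl\{\tfrac1{\sqrt{18}}\,t^{3/2},\ \tfrac13\,q\Bigr\}.
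\]
\end{theorem}

\subsection{Notation}
The letters $X,Y,Z,T,V$ are indeterminates, and $\Phi_X,\Phi_Y,\Phi_Z$ are the ordinary partial derivatives of $\Phi\in\F_q[X,Y,Z]$.
We write $\deg_{Y,Z}\Phi$ for the total degree in $Y$ and $Z$, and put
\[
 \Phi^*(X)=\Phi\bigl(X,X^t,(1+X)^t\bigr).
\]
The multiplicity of $u$ as a root of a polynomial $P$ is $\ord_uP$, with $\ord_u0=\infty$.
The degree of a rational function is the larger of the degrees of its numerator and denominator in lowest terms.

\section{Background and outline of proof}

\subsection{Prior estimates}
In prime fields, Heath-Brown and Konyagin \cite{HBK} used Stepanov's method \cite{Stepanov} to obtain $|A+A|\gg t^{3/2}$ for $t<p^{2/3}$.
Cochrane and Pinner \cite{CP} showed that the constant $1/4$ is admissible there.
In general finite fields, Roche-Newton, Rudnev, and Shkredov \cite{RNR} proved $|A+A|\gg\min\{t^{3/2},p\}$.
The advance made in \cite{CCS} was to replace the characteristic by the size of the field generated by $A$.
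We refer to \cite[Section 2]{CCS} for a fuller history.

\subsection{Relation to earlier arguments}
The proof in \cite{CCS} uses Stepanov's method to construct a polynomial vanishing on the curve $(X,X^t,(1-X)^t)$, and passes to an irreducible factor $H$.
Resultants show that $H$ is unique, is defined over $\F_p$, has two symmetries, and divides many of its Hasse derivatives along the curve.
A quotient formed from the partial derivatives of $H$ is consequently a $p^r$-th power.
Its root inverts a power of Frobenius on most of $A$.
This root is shown to be a monomial, and then a power of Frobenius, which places most of $A$ in a proper subfield.

We keep several ideas from that paper: the use of a polynomial vanishing identically on the curve, the expansion underlying the operators $\mathcal T_j$ of \cite[Section 6]{CCS}, and the polynomials $L_Y,L_Z$ with the $p$-th power argument for their nonvanishing \cite[Lemma 8.1]{CCS}.
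The substitutions $u\mapsto au$ and $u\mapsto-1-u$ also come from there, and the first is treated by counting roots in \cite[Lemma 3.1]{CCS}.

The simplification comes from two new steps.
Lemma~\ref{lem:local} shows that an explicit combination of $L_Y$ and $L_Z$ vanishes to high order at a typical point of $A$.
It holds for every polynomial vanishing on the curve whose degree in $X$ is small enough.
Thus a plain dimension count replaces the Stepanov construction, no uniqueness statement is needed, and both symmetries follow from one count of roots.
Lemma~\ref{lem:period} then combines the symmetries into translations, which replaces the extraction and classification of the Frobenius root.

Lemma~\ref{lem:local} is also close in spirit to the recent proofs of the Szemer\'edi--Trotter theorem by Lewko \cite{Lewko} and Miao--Xie \cite{MX}; see Yu's account and refinement \cite{Yu}.
Those proofs interpolate with two separate degree bounds and study the resulting polynomial along the pencil of lines through a point.
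The incidence bounds themselves have additional terms depending on the characteristic, and we do not use them.

\subsection{Outline of proof}
The model for the argument is the polynomial $X-X^q$, which agrees with $X-u$ to high order at every $u\in\F_q$.
If $A+A$ is small, we find a rational function $R$ of low degree that imitates this behavior on $A$ and on $-1-A$.
Counting roots then forces $R$ to share two symmetries of the model.

\begin{proposition}\label{prop:key}
Let $A\le\F_q^\times$ have order $t$, and suppose that $|A+A|<t^{3/2}/8$.
Then there is a nonzero $R\in\F_q(X)$ with $\deg R<t^{3/2}$ such that
\begin{equation}\label{eq:sym}
 R(aX)=aR(X)\quad(a\in A),\qquad R(-1-X)=-R(X).
\end{equation}
\end{proposition}

We first deduce the theorem, and then prove the proposition in Sections~\ref{sec:setup}--\ref{sec:completion}.

\section{Proof of Theorem \ref{thm:main}}

Field generation enters only through the following lemma.

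\begin{lemma}\label{lem:period}
Suppose that $t>1$ and $\F_p(A)=\F_q$.
Then every nonzero $R\in\F_q(X)$ satisfying \eqref{eq:sym} has degree at least $q$.
\end{lemma}
\begin{proof}
Fix $a\in A\setminus\{1\}$.
By \eqref{eq:sym},
\[
 R(-a-X)=aR(-1-X/a)=-aR(X/a)=-R(X).
\]
Replacing $X$ by $-1-X$ gives $R(X+1-a)=R(X)$.
So the additive group of periods
\[
 \{c\in\F_q:R(X+c)=R(X)\}
\]
is nonzero.
By the first identity in \eqref{eq:sym}, it is closed under multiplication by $A$.
It is therefore a nonzero ideal of $\F_p[A]=\F_q$, and so is all of $\F_q$.
Since $R(aX)=aR(X)$ and $a\ne1$, the point $0$ is a zero or a pole of $R$.
Hence $R$ has at least $q$ zeros or at least $q$ poles.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Proposition~\ref{prop:key}]
Suppose that $|A+A|<t^{3/2}/8$, so that in particular $t>1$.
The proposition and Lemma~\ref{lem:period} give $q<t^{3/2}$.
Then \eqref{eq:dense} and the hypothesis $t^{3/2}<\frac83q$ give $|A+A|>q/2>\frac3{16}t^{3/2}$, a contradiction.
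\end{proof}

\section{Proof of Proposition \ref{prop:key}: Setup and counting}\label{sec:setup}

Assume that $|A+A|<t^{3/2}/8$.
Since $|A+A|\ge t$, we have $t>64$.
The nonzero elements of $A+A=A(1+A)$ form a union of $\lambda$ cosets of $A$, where $1\le\lambda<\sqrt t/8$.
Put
\[
 s=\lfloor\sqrt t\rfloor,\qquad d=2s+1,\qquad B=s-2,\qquad D=d+Bt.
\]
Then $D\ge t$ and $D+1<t^{3/2}$.
Also
\begin{equation}\label{eq:parameters}
 \frac{(t-2)^2}{2\lambda}>(d+2B)t+1,
\end{equation}
because the left side exceeds $4\sqrt t\,(t-4)>4t^{3/2}-2t$, while the right side is at most $4t^{3/2}-3t+1$.

For $u\in\F_q\setminus\{0,-1\}$, define
\[
 E(u)=\{v\in\F_q:\ v^t=u^t,\ (1+v)^t=(1+u)^t\},\qquad r(u)=|E(u)|.
\]
The sets $E(u)$ with $u\in A\setminus\{-1\}$ partition $A\setminus\{-1\}$ into $\lambda$ classes, according to the coset containing $1+u$.
Moreover, $v\mapsto-1-v$ maps $E(u)$ bijectively onto $E(-1-u)$.
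Thus
\begin{equation}\label{eq:r}
 \sum_{u\in A\setminus\{-1\}}\frac1{r(u)}=\lambda,\qquad r(-1-u)=r(u).
\end{equation}

\begin{lemma}\label{lem:count}
Let $\sigma(X)=aX$ with $a\in A$, or let $\sigma(X)=-1-X$.
There is a set $\Omega\subset A$ of size $t-2$ on which $m(u)=\min\{r(u),r(\sigma(u))\}$ is defined, and
\[
 \sum_{u\in\Omega}\bigl(m(u)-d\bigr)>2D+1.
\]
\end{lemma}
\begin{proof}
At most two elements $u\in A$ have $u$ or $\sigma(u)$ in $\{0,-1\}$.
Let $\Omega$ consist of $t-2$ of the others.
Since $1/m(u)\le1/r(u)+1/r(\sigma(u))$, equation \eqref{eq:r} gives $\sum_{u\in\Omega}1/m(u)\le2\lambda$.
By Cauchy--Schwarz, $\sum_{u\in\Omega}m(u)\ge(t-2)^2/(2\lambda)$.
Now apply \eqref{eq:parameters} and subtract $d(t-2)$.
\end{proof}

\section{The auxiliary polynomial \texorpdfstring{$\Phi$}{Phi} and its derivatives}\label{sec:aux}

By a \emph{relation} we mean a nonzero $\Phi\in\F_q[X,Y,Z]$ with
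\[
 \deg_X\Phi\le d,\qquad\deg_{Y,Z}\Phi\le B,\qquad\Phi^*=0.
\]
The degree bounds give $\deg\Phi^*\le D$, so $\Phi^*=0$ imposes at most $D+1$ homogeneous linear conditions.
The number of coefficients is
\[
 (d+1)\binom{B+2}2=d+1+B(s+1)^2>D+1.
\]
Hence a relation exists.
Fix one of least total degree, and put
\[
 L_Y=(Y\Phi_Y)^*,\qquad L_Z=(Z\Phi_Z)^*.
\]
These polynomials have degree at most $D$.

\begin{lemma}\label{lem:nonzero}
At least one of $L_Y,L_Z$ is nonzero.
\end{lemma}
\begin{proof}
Otherwise $(\Phi_Y)^*=(\Phi_Z)^*=0$, and differentiating $\Phi^*=0$ gives $(\Phi_X)^*=0$ as well.
By minimality, all three partial derivatives of $\Phi$ are zero.
Every exponent in $\Phi$ is then divisible by $p$, so $\Phi=\Phi_1^p$ with $\Phi_1\in\F_q[X,Y,Z]$.
Since a relation is nonconstant, $\Phi_1$ is a relation of smaller degree, a contradiction.
\end{proof}

\begin{lemma}\label{lem:local}
For every $u\in\F_q\setminus\{0,-1\}$,
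\[
 \ord_u\bigl((1+u)L_Y+uL_Z\bigr)\ge r(u)-d.
\]
\end{lemma}
\begin{proof}
We may assume that $r(u)>d$.
Put $\xi=1+T+VT$ and $\zeta=1+VT$.
Then $1+V\xi=(1+V)\zeta$, and so
\begin{equation}\label{eq:moving}
 \Phi^*(V\xi)=\Phi\bigl(V\xi,\ V^t\xi^t,\ (1+V)^t\zeta^t\bigr).
\end{equation}
Freeze the factors $V^t$ and $(1+V)^t$ at their values for $V=u$, obtaining
\begin{equation}\label{eq:frozen}
 \Psi_u(V,T)=\Phi\bigl(V\xi,\ u^t\xi^t,\ (1+u)^t\zeta^t\bigr)=\sum_{j\ge0}c_j(V)T^j.
\end{equation}
Each monomial of $\Phi$ contributes a power $V^i$ with $i\le d$, times a polynomial in $T$ and $VT$.
Also, \eqref{eq:moving} and \eqref{eq:frozen} agree whenever $V$ is specialized to a point of $E(u)$.
Thus
\begin{equation}\label{eq:two-facts}
 \deg c_j\le d+j,\qquad
 \Psi_u(v,T)=\Phi^*\bigl(v+v(1+v)T\bigr)\quad(v\in E(u)).
\end{equation}
Since $\Phi^*=0$, each $c_j$ vanishes at the $r(u)$ points of $E(u)$.
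Hence $c_j=0$ for $j<r(u)-d$.
So $T^{r(u)-d}$ divides $\Psi_u$, and therefore also $\partial\Psi_u/\partial V$.

Now differentiate \eqref{eq:moving} and \eqref{eq:frozen} with respect to $V$, set $V=u$, and subtract.
In both expressions the partial derivatives of $\Phi$ are evaluated at $(W,W^t,(1+W)^t)$, where $W=u+u(1+u)T$.
Everything cancels except the two terms in which the derivative falls on $V^t$ or $(1+V)^t$.
As \eqref{eq:moving} is identically zero, we obtain
\[
 -\frac{\partial\Psi_u}{\partial V}(u,T)=\frac tu\,L_Y(W)+\frac t{1+u}\,L_Z(W).
\]
The right side is therefore divisible by $T^{r(u)-d}$.
This proves the lemma, because $p\nmid t$ and $W-u$ is a nonzero scalar multiple of $T$.
\end{proof}

\section{Completion of the proof of Proposition \ref{prop:key}}\label{sec:completion}

Define
\[
 F=(1+X)L_Y+XL_Z,\qquad G=L_Y+L_Z,\qquad N_u=F-(X-u)G.
\]
Then $\deg F\le D+1$ and $\deg G\le D$.
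Since $N_u=(1+u)L_Y+uL_Z$, Lemma~\ref{lem:local} says that
\begin{equation}\label{eq:approx}
 \ord_uN_u\ge r(u)-d\qquad(u\ne0,-1).
\end{equation}

We claim that $F$ and $G$ are both nonzero.
They are not both zero, by Lemma~\ref{lem:nonzero} and the identities $L_Y=F-XG$, $L_Z=G-L_Y$.
If one were zero, \eqref{eq:approx} would make the other vanish to order at least $r(u)-d-1$ at each $u\ne0,-1$.
By Lemma~\ref{lem:count} with $\sigma(X)=X$, it would have more than $2D+1-t\ge D+1$ roots counted with multiplicity, which is impossible.
Thus $R=F/G$ is a nonzero rational function with
\[
 \deg R\le D+1<t^{3/2}.
\]

Finally, let $\sigma$ be any of the maps in Lemma~\ref{lem:count}, and let $c$ be its leading coefficient.
The polynomial
\[
 \Delta=(F\circ\sigma)\,G-c\,F\,(G\circ\sigma)
\]
has degree at most $2D+1$.
Since $\sigma(X)-\sigma(u)=c(X-u)$, for each $u\in\Omega$ we can rewrite it as
\[
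 \Delta=(N_{\sigma(u)}\circ\sigma)\,G-c\,N_u\,(G\circ\sigma).
\]
By \eqref{eq:approx}, $\ord_u\Delta\ge m(u)-d$.
Lemma~\ref{lem:count} now shows that $\Delta$ has more than $2D+1$ roots counted with multiplicity.
Hence $\Delta=0$, that is, $R\circ\sigma=cR$.
This is \eqref{eq:sym}, and the proposition is proved.\qed

\section{The dense-range estimate}\label{sec:dense}

Here is the standard proof of \eqref{eq:dense}.
Fix a nontrivial additive character $\psi$ of $\F_q$, and put $S(y)=\sum_{a\in A}\psi(ay)$.
Parseval's identity gives $\sum_y|S(y)|^2=qt$.
As $S$ is constant on cosets of $A$, it follows that $|S(y)|^2\le q$ for $y\ne0$.
The number of solutions of $a_1+a_2=a_3+a_4$ in $A$ is therefore
\[
 \frac1q\sum_y|S(y)|^4\le\frac{t^4}q+qt.
\]
By Cauchy--Schwarz this number is at least $t^4/|A+A|$.
This proves \eqref{eq:dense} and completes the proof of Theorem~\ref{thm:main}.

\section{Sums of cosets and a sharper constant}\label{sec:cosets}

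To prove Theorem~\ref{thm:cosets}, we replace the dimension count of Section~\ref{sec:aux} by the construction of \cite[Sections 6 and 12]{CCS}, which we reproduce in the present notation.

Suppose that $|A+gA|\le t^{3/2}/\sqrt{18}$, and now let $\lambda$ be the number of cosets of $A$ in $(A+gA)\setminus\{0\}$.
Then $\lambda\ge1$ and $t\ge18\lambda^2$.
Take $d=B=3\lambda-1$ and $D=d+Bt$.
We have $D\ge t$, and \eqref{eq:parameters} holds because
\[
 \frac{(t-2)^2}{2\lambda}>\frac{t(t-4)}{2\lambda}\ge(9\lambda-2)t>(d+2B)t+1.
\]
The sets $E(u)$ with $u\in gA\setminus\{-1\}$ partition $gA\setminus\{-1\}$ into $\lambda$ classes.
Hence Lemma~\ref{lem:count} holds with $\Omega\subset gA$, by the same proof.

It remains to find a relation with these degree bounds.
Both statements in \eqref{eq:two-facts} hold for every $\Phi$ with $\deg_X\Phi\le d$.
Choose one $u$ from each of the $\lambda$ classes, and require that $T^{3\lambda}$ divide $\Psi_u$.
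The number of homogeneous linear conditions is at most
\[
 \lambda\sum_{j=0}^{3\lambda-1}(3\lambda+j)=\frac{27\lambda^3-3\lambda^2}2
 <\frac{27\lambda^3+9\lambda^2}2=(d+1)\binom{B+2}2,
\]
so there is a nonzero solution $\Phi$.
By \eqref{eq:two-facts}, $\Phi^*$ vanishes to order at least $3\lambda$ at every point of $gA\setminus\{-1\}$.
Since $\deg\Phi^*\le D=(3\lambda-1)(t+1)<3\lambda(t-1)$, we get $\Phi^*=0$.

Taking a relation of least total degree, Lemmas~\ref{lem:nonzero} and~\ref{lem:local} and the argument of Section~\ref{sec:completion} give a nonzero $R$ satisfying \eqref{eq:sym}, with $\deg R\le D+1$.
By Lemma~\ref{lem:period},
\[
 q\le D+1<3\lambda t\le3\,|A+gA|.
\]
This proves Theorem~\ref{thm:cosets}.\qed

\end{document}
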